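\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2cm,vmargin=2.5cm]{geometry}
\usepackage{tikz-cd}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\fd}{\mathfrak d}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Coef}{\operatorname{Coef}}
\newcommand{\ind}{\operatorname{ind}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Energy-dependent Schr\"odinger operators and quantum integrable systems}
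\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we quantize the multi-component KdV hierarchies attached to a Schr\"odinger operator whose potential is a monic Laurent polynomial in the spectral parameter. This covers the coupled KdV and Ito hierarchies, with any number of components, and their infinite-component version. The commuting Hamiltonians are polynomial and exist at finite $\hbar$. They belong to a vertex algebra in which the fields have anomalous dimensions $2+n\eta$ and the central charge is $13-3\eta-12/\eta$. A second classical limit of the same quantum system is Kupershmidt's hydrodynamic chain. Finally we prove a converse: an $N$-component BKM system of type IV whose defining polynomial has degree $N-1$ admits a conformal quantization if and only if this polynomial is a power of a linear one.
\end{abstract}

\maketitle

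\tableofcontents

\section*{Introduction}

The second Poisson bracket of the Korteweg--de Vries equation is the Lie--Poisson bracket of the Virasoro algebra. To quantize the KdV hierarchy with respect to it means to find commuting local functionals in the Virasoro vertex algebra which reduce to the KdV Hamiltonians at large central charge. The first few were computed in \cite{SY88,KM89}. Feigin and Frenkel \cite{FF96} proved that all of them exist for generic central charge, and Bazhanov, Lukyanov and Zamolodchikov \cite{BLZ96} related them to commuting transfer matrices. An explicit formula for every central charge was recently given by Zhao \cite{Zha26}.\\

KdV is the one-component member of a much larger family. Let $\sigma(\lambda)=\lambda^N+\sigma_1\lambda^{N-1}+\ldots+\sigma_N$ be a polynomial whose coefficients are fields, and let $m(\lambda)$ be a constant monic polynomial of degree less than $N$. The operator $2\kappa\p^2-\sigma/m$, where $\p=\p_x$ and $\kappa$ is the dispersion parameter, has an infinite hierarchy of isospectral flows. The first of them is
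\begin{equation}\label{eq:BKM}
\frac{\p\sigma}{\p t}=(\lambda+q)\,\p\sigma+2(\p q)\,\sigma-\kappa\,m\,\p^3q,\qquad q=-\frac{\sigma_1}{2}.
\end{equation}
These are the \emph{BKM systems of type IV} of Bolsinov, Konyaev and Matveev \cite{BKM23}. For $m=\lambda^k$ they go back to Mart\'inez Alonso \cite{MA80} and to Antonowicz and Fordy \cite{AF87,AF89}, and they include the coupled KdV, Kaup--Boussinesq and Ito \cite{Ito82} equations. The quantization of BKM systems is mentioned as a long-term goal in the introduction of the problem list \cite{BKM26}. Apart from KdV itself and the Kaup--Boussinesq system, which is a form of the AKNS system (see \cite{FL06} for the quantum version of the latter), we are not aware of any case where commuting polynomial quantum Hamiltonians were known.\\

The obvious approach fails. For $\deg m=N-1$ the natural Poisson brackets are those of current algebras over the Virasoro algebra, generically of a sum of $N$ copies of it. We will see that for $N\ge2$ the first two nontrivial Hamiltonians cannot be made to commute in the corresponding vertex algebra, because of an anomaly. For $m=\lambda^k$, however, the anomaly can be absorbed by deforming the algebra. One gives the coefficient of $\lambda^{-n}$ in the potential the conformal weight $2+n\eta$, and fixes the central charge to be
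\begin{equation}\label{eq:c}
c=13-3\eta-\frac{12}{\eta}.
\end{equation}
Our main result (Theorems \ref{thm:commute}, \ref{thm:limits} and \ref{thm:finite}) is that the whole hierarchy then has a quantization, for all $N$ and $k$, and also for $k=\infty$. The Planck constant is the product $\hbar=\eta\kappa$, so there are two classical limits:
\[
\begin{tikzcd}
\boxed{\text{quantum hierarchy}} \arrow{r}{\eta=0} \arrow[swap]{d}{\kappa=0} & \boxed{\text{energy-dependent KdV}} \arrow{d}{\kappa=0} \\
\boxed{\text{hydrodynamic chain}} \arrow{r}{\eta=0} & \boxed{\text{dispersionless limit}}
\end{tikzcd}
\]
The lower left corner contains Kupershmidt's chain \cite{Kup83,Pav06} and the dispersionless modified KP hierarchy, which are thus quantized as well.\\

The restriction on $m$ cannot simply be dropped. When $\deg m=N-1$ we prove that a quantization of the same kind as quantum KdV exists only if $m=(\lambda-a)^{N-1}$, even if the vertex algebra is allowed to deform (Theorem \ref{thm:converse}). This decides the question for $\deg m=N-1$, in the sense of Definition \ref{def:conformal}. We do not exclude quantizations with non-polynomial densities or with corrections of unbounded weight. We also do not treat polynomials $m$ of lower degree with several distinct roots, nor BKM systems of types I--III.\\

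The existence proof uses a differential vertex algebra modelled on the small subcomplex of the Drinfeld--Sokolov BRST complex \cite{dBT94,KW04}. Two ideas come from \cite{FF96}: integrals of motion correspond to first cohomology classes, and parity prevents such classes from disappearing under quantization. In our case the gauge algebra has infinite rank and the usual BRST charge has a divergent anomaly. We therefore define the differential directly, and \eqref{eq:c} comes out of a cancellation between finite sums of powers.\\

In the paper, after introducing the classical hierarchies and the deformed bracket, we construct the differential, obtain the Hamiltonians from its cohomology and compute their classical limits. We then give examples and prove the converse statement. Two explicit computations are collected in the appendices.

\section{Deformation quantization of the Antonowicz--Fordy bracket}

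\subsection{The classical hierarchies}\label{sec:classical}
Fix an integer $r\ge1$ and consider fields $u_n$, $n>-r$. Throughout the paper we put
$$
u_{-r}:=1,\qquad u_n:=0\quad\text{for }n<-r,\qquad U:=\sum_{n\ge-r}u_n\lambda^{-n}.
$$
The WKB ansatz $\psi=P^{-1/2}\exp\left(\int P\,dx/\sqrt{2\kappa}\right)$ for $2\kappa\p^2\psi=U\psi$ leads to the equation
\begin{equation}\label{eq:WKB}
P^2+2\kappa P^{1/2}\p^2P^{-1/2}=U.
\end{equation}
It has a unique solution of the form $P=\lambda^{r/2}\big(1+\frac12\sum_{j\ge1}\rho_j\lambda^{-j}\big)$, and the $\rho_j$ are differential polynomials. Their integrals are the Hamiltonians of the hierarchy with respect to the bracket \cite{AF87,AF89}
\begin{equation}\label{eq:AF}
\{u_l\,{}_z\,u_n\}=\eps_{ln}(\p+2z)u_{l+n}-\delta_{l0}\delta_{n0}\,\kappa z^3,\qquad
\eps_{ln}:=\begin{cases}1,&l,n\ge0,\\-1,&l,n<0,\\0,&\text{otherwise}.\end{cases}
\end{equation}
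We write $z$ for the variable of $\lambda$-brackets, since $\lambda$ is the spectral parameter. For $k\ge0$ the fields $u_n$, $n>k$, generate a Poisson ideal. In the quotient we have $U=\sigma/\lambda^k$ with $N=r+k$, and $\rho_{r+1}$ generates the flow \eqref{eq:BKM} for $m=\lambda^k$.

\subsection{Quantum commutator on local functionals}
We refer to \cite{Kac98} for vertex algebras. We write $[a\,{}_z\,b]=\sum_{p\ge0}\frac{z^p}{p!}a_{(p)}b$ and $ab:=a_{(-1)}b$, and longer products are nested from the right. The Wick formula reads
\begin{equation}\label{eq:Wick}
[a\,{}_z\,bb']=[a\,{}_z\,b]\,b'+(-1)^{|a||b|}\,b\,[a\,{}_z\,b']+\int_0^z[[a\,{}_z\,b]\,{}_w\,b']\,dw.
\end{equation}
We call its last term the \emph{double contraction}. A \emph{local functional} on a vertex algebra $V$ is a class $\oint a\in V/\p V$, and $[\oint a,\oint b]:=\oint a_{(0)}b$. If this commutator vanishes, then the operators $a_{(0)}$ and $b_{(0)}$ commute in every $V$-module. The modes of a Virasoro field are denoted by $L_s$. A vector is \emph{primary} if it is killed by all $L_s$ with $s>0$.\\

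Let
$$
\kk:=\C[\eta,\kappa,(2-r\eta)^{-1}],\qquad\hbar:=\eta\kappa,\qquad a_n:=1+n\eta.
$$
We define $\cV$ to be the vertex algebra over $\kk$ freely generated by the $u_n$, $n>-r$, with
\begin{equation}\label{eq:bracket}
[u_l\,{}_z\,u_n]=\hbar\,\eps_{ln}\big(a_l\p+(a_l+a_n)z\big)u_{l+n}+\delta_{l0}\delta_{n0}\,\hbar\kappa\,\frac{-12+13\eta-3\eta^2}{12}\,z^3.
\end{equation}
The Jacobi identity is checked below. The field $u_0/\hbar$ is a Virasoro field with central charge \eqref{eq:c}, and $u_n$, $n\ge1$, is primary of weight $2+n\eta$. The bracket $\hbar^{-1}[\cdot\,{}_z\,\cdot]$ becomes \eqref{eq:AF} at $\eta=0$. At $\kappa=0$ its part with $l,n\ge0$ is Kupershmidt's bracket. We denote by $\cV_{r,k}$ the quotient of $\cV$ by the ideal generated by the $u_n$, $n>k$. It is freely generated by $u_{1-r},\ldots,u_k$.\\

Since $\cV$ is free over $\kk$, identities can be checked for generic values of $\eta$ and $\kappa$. Let $\fd$ be the Lie algebra spanned by the functions $f(x)y^{a_n}$, $n\in\Z$, with the bracket $[F,G]=F_yG_x-F_xG_y$. It splits into two subalgebras, $\fd=\fd_+\oplus\fd_-$, given by $n\ge0$ and $n<0$. Put
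$$
\cL:=\sum_nu_ny^{-1-a_n},\qquad\langle fy^{a_n},\cL\rangle:=\oint fu_n,\qquad X_F:=\langle F,\cL\rangle.
$$
The first term of \eqref{eq:bracket}, divided by $\hbar$, is then the Lie--Poisson bracket
\begin{equation}\label{eq:R}
\{X_F,X_G\}=-X_{[F_+,G_+]}+X_{[F_-,G_-]}.
\end{equation}
The $u_n$ with $n<-r$ span an ideal, and $u_{-r}$ is central modulo this ideal, so our conventions on them are consistent. The second term of \eqref{eq:bracket} is the Virasoro cocycle, pulled back from the quotient spanned by $u_0$. This proves the Jacobi identity.

\section{Quantum energy-dependent KdV hierarchy}

\subsection{Ghosts and the differential}
Let $\cC\supset\cV$ be the vertex superalgebra obtained by adding odd free generators $\gamma_j$, $j\ge1$, called \emph{ghosts}, with $[\gamma_i\,{}_z\,\gamma_j]=0$ and
\begin{equation}\label{eq:ghost}
[u_l\,{}_z\,\gamma_j]=\begin{cases}\hbar\,(a_l\p-a_{-j-l}z)\gamma_{j+l},&l\ge0,\\0,&l<0.\end{cases}
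\end{equation}
If $\Gamma:=\sum_{j\ge1}\gamma_jy^{a_{-j}}$, then \eqref{eq:ghost}, divided by $\hbar$, says that $\{X_F,\Gamma\}=[F_+,\Gamma]_-$. This is the action of $\fd_+$ on $\fd/\fd_+$, so the Jacobi identity still holds. We put $\gamma_j:=0$ for $j\le0$ and define
\begin{align}
d\gamma_n&:=\sum_{i+j=n}a_{-i}\,\gamma_i\,\p\gamma_j,\label{eq:dgamma}\\
du_n&:=\sum_{j\ge1}\big(a_{-j}\,\gamma_j\,\p u_{n-j}+(a_{-j}+a_n)\,\p\gamma_j\,u_{n-j}\big)+\kappa\,b_n\,\p^3\gamma_n,\label{eq:du}
\end{align}
where the last term is present only for $n\ge1$, and
\begin{equation}\label{eq:b}
b_n:=-\frac1{6n}\sum_{j=1}^na_{-j}(1+a_{-j})(1+2a_{-j}).
\end{equation}
All the sums are finite.

\subsection{Main Lemma}

\begin{lemma}\label{lem:main}
Formulae \eqref{eq:dgamma} and \eqref{eq:du} extend to an odd derivation $d$ of the vertex superalgebra $\cC$, and $d^2=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: the classical identities.} Replace $\cC$ by the Poisson vertex superalgebra whose brackets are \eqref{eq:bracket}, without the central term, and \eqref{eq:ghost}, both divided by $\hbar$. Omit the term with $b_n$. Then
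$$
dX_F=\langle[F,\Gamma],\cL\rangle,\qquad d\Gamma=\tfrac12[\Gamma,\Gamma],
$$
and $d^2=0$ by the Jacobi identity in $\fd$. Let us check that $d$ is a derivation of the Poisson bracket. For $F,G\in\fd_+$ we have
$$
\{X_F,dX_G\}=\big\langle[G,[F,\Gamma]_-]-[F,[G,\Gamma]_+],\cL\big\rangle.
$$
Subtracting the same expression with $F$ and $G$ exchanged gives $-\langle[[F,G],\Gamma],\cL\rangle=d\{X_F,X_G\}$. For $F,G\in\fd_-$ we have $\{X_F,dX_G\}=\langle[F,[G,\Gamma]],\cL\rangle$ and conclude in the same way. For $F\in\fd_+$ and $G\in\fd_-$, both $\{X_F,dX_G\}$ and $\{X_G,dX_F\}$ are equal to $\langle[G,[F,\Gamma]_-],\cL\rangle$. Finally, for $F\in\fd_+$,
$$
d\{X_F,\Gamma\}=[[F,\Gamma],\Gamma]_-,\qquad\{dX_F,\Gamma\}=[[F,\Gamma]_+,\Gamma]_-,\qquad\{X_F,d\Gamma\}=[[F,\Gamma]_-,\Gamma],
$$
while for $F\in\fd_-$ all three expressions vanish.

\smallskip
\emph{Step 2: the quantum terms.} Extend $d$ to derivatives of generators by $d\p=\p d$, and put $d1=0$. For generators $a,b$ let
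$$
\Omega(a,b):=[da\,{}_z\,b]+(-1)^{|a|}[a\,{}_z\,db]-d[a\,{}_z\,b].
$$
By the universal property of $\cC$, the map $d$ extends to a derivation as soon as $\Omega=0$. We compute $\Omega$ by \eqref{eq:Wick} and skew-symmetry, keeping ghosts on the left. The single contractions reproduce the calculation of Step 1 and cancel. What remains comes from double contractions, from the central term and from the $b_n$.

The ghosts have zero bracket with each other and with the $u_n$, $n<0$. So the remaining terms occur only in $\Omega(u_l,u_n)$ with $l,n\ge0$, and they do not involve any $u_i$ with $i<0$. They have the form
$$
\Omega(u_l,u_n)=\sum_{p=0}^4\frac{z^p}{p!}\,\Omega_p,\qquad\Omega_p=\omega_p\,\p^{4-p}\gamma_{l+n},\qquad\omega_p\in\kk.
$$
Hence we can compute them in the subalgebra $\cC_+$ generated by the ghosts and the $u_n$, $n\ge0$, keeping only the terms $j\le n$ in \eqref{eq:du}. After rescaling the $u_n$ we can assume that $\hbar=1$. The $\omega_p$ then become Laurent polynomials in $\eta$.

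In $\cC_+$ we have $du_0=0$, and $u_0$ is a Virasoro field with $L_{-1}=\p$. The ghost $\gamma_j$ is primary of weight $-a_{-j}$. For a primary vector $\gamma$ of weight $\mu$ we have
\begin{equation}\label{eq:Ls}
L_s\p^q\gamma=\frac{q!}{(q-s)!}\big(q-s+(s+1)\mu\big)\p^{q-s}\gamma,\qquad1\le s\le q,
\end{equation}
and $L_s\p^q\gamma=0$ for $s>q$.

\smallskip
\emph{Step 3: the case $l=0$.} The equation $\Omega(u_0,u_n)=0$, $n\ge1$, says that $du_n$ is primary of weight $2+n\eta$. This is Lemma \ref{lem:primary} in Appendix \ref{app:sums}. The case $n=0$ follows by skew-symmetry.

\smallskip
\emph{Step 4: the case $l,n\ge1$.} We have $\Omega_p=(du_l)_{(p)}u_n+(u_l)_{(p)}du_n-d\big((u_l)_{(p)}u_n\big)$. By Step 3, each $u_i$, $i\ge1$, and its image $du_i$ are primary of the same weight $1+a_i$. The commutation rule for the modes of a primary field therefore gives
$$
L_s\Omega_p=\big((s+1)a_l-p\big)\Omega_{p+s},\qquad s\ge1.
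$$
Put $\mu=-a_{-l-n}$. Using \eqref{eq:Ls} for $p=4-s$, and then for $(s,p)=(1,2)$, we obtain
$$
(s+1)!\,\mu\,\omega_{4-s}=\big((s+1)a_l-4+s\big)\omega_4\quad(1\le s\le4),\qquad(2\mu+1)\,\omega_2=(a_l-1)\,\omega_3.
$$
The coefficients of this linear system are polynomial in $\eta$. At $\eta=0$ we have $a_l=1$ and $\mu=-1$. The last equation then gives $\omega_2=0$, the equation with $s=2$ gives $\omega_4=0$, and the others give $\omega_0=\omega_1=\omega_3=0$. So the system has only the zero solution for all but finitely many $\eta$. Thus $\Omega=0$, and $d$ is a derivation of $\cC$. The same holds for its truncated version on $\cC_+$.

\smallskip
\emph{Step 5: the square.} Since $d^2$ is a derivation, it is enough to evaluate it on generators. The ghosts generate a supercommutative associative algebra, so $d^2\gamma_j=0$ by Step 1. In $d^2u_n$ we rewrite each product $(\gamma\gamma')u$ as $\gamma(\gamma'u)$ plus a quasi-associativity correction. Here $\gamma,\gamma',u$ stand for derivatives of generators. The correction is quadratic in the ghosts, and it vanishes if $u$ has a negative subscript. The terms of the form $\gamma(\gamma'u)$ cancel by Step 1. Hence $d^2u_n$ is a linear combination of the products $\p^q\gamma_i\,\p^{4-q}\gamma_j$ with $i+j=n$, and it can again be computed in $\cC_+$.

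There $d$ commutes with the $L_s$, so $d^2u_n$ is primary. The $L_s$ act on products of ghosts by the Leibniz rule. It remains to see that, for generic $\eta$, no nonzero tensor $\sum_{q=0}^4e_q\,\p^q\gamma_i\otimes\p^{4-q}\gamma_j$ is killed by both $L_1$ and $L_2$. As in Step 4, it suffices to check this at $\eta=0$, where both weights are $-1$. By \eqref{eq:Ls}, the condition for $L_1$ gives $e_2=0$, $e_1=2e_0$ and $e_3=2e_4$. The condition for $L_2$ gives $e_2+2e_0=e_2+2e_4=0$. So all the $e_q$ vanish. The lemma is proved.
\end{proof}

\subsection{Hamiltonian densities}
By a \emph{monomial} we mean a power $\kappa^a$ times an ordered product of generators and their derivatives. The monomials form a basis of $\cC$ over $\C[\eta,(2-r\eta)^{-1}]$. We use three gradings. The first is the number of ghosts. The second is the \emph{index}, defined by
$$
\ind u_n=n+r,\qquad\ind\gamma_j=j,\qquad\ind\kappa=r,\qquad\ind\p=0.
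$$
The third is the \emph{degree}, which is the number of derivatives minus $2a$; giving the deformation parameter degree $-2$ is a convention we take from \cite{BR16}. By \eqref{eq:bracket} and \eqref{eq:ghost}, the index is additive in all products, and $\deg(a_{(p)}b)=\deg a+\deg b-p-1$. The differential preserves the index and raises both the degree and the ghost number by one.

Let $\cJ\subset\cC$ be spanned by the monomials which are divisible by $\kappa$ or contain at least two generators. It is preserved by $\p$ and $d$.

\begin{lemma}\label{lem:exact}
Let $x\in\cC$ be homogeneous for the three gradings and satisfy $dx=0$. Suppose that either
\begin{enumerate}
\item[(i)] $\deg x$ is odd, or
\item[(ii)] $\deg x=0$, $x\in\cJ$, and the ghost number of $x$ is at most $1$.
\end{enumerate}
Then $x=dy$ for a homogeneous $y$, which can be chosen in $\cJ$ if $x\in\cJ$. In particular, $x=0$ if its ghost number is $0$. The same holds over $\kk/(\eta)$ and over $\kk/(\kappa)$.
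\end{lemma}

\begin{proof}
Order the monomials lexicographically, first by the power of $\kappa$ and then by the number of generators. For a fixed index these two numbers take finitely many values. Modulo $\kappa$ the algebra $\cC$ is a free supercommutative differential algebra. Therefore $d=d_0+(\text{terms raising the order})$, where $d_0$ acts on monomials as the odd derivation of the free algebra given by
$$
d_0\,\p^qu_{j-r}=(2-r\eta)\,\p^{q+1}\gamma_j,\qquad d_0\,\p^q\gamma_j=0.
$$
This is the term of \eqref{eq:du} containing $u_{-r}=1$. Let $K$ be the odd derivation with
$$
K\,\p^{q+1}\gamma_j=(2-r\eta)^{-1}\p^qu_{j-r},\qquad K\gamma_j=K\,\p^qu_n=0.
$$
Then $\nu:=d_0K+Kd_0$ multiplies a monomial by the number of its generators other than undifferentiated ghosts. The kernel of $\nu$ is spanned by the monomials $\kappa^a\gamma_{j_1}\cdots\gamma_{j_g}$. These have degree $-2a$, so under either hypothesis none of them occurs in $x$.

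Let $x_0$ be the part of $x$ of lowest order. Then $d_0x_0=0$, so $x_0=d_0y_0$ with $y_0=\nu^{-1}Kx_0$, and $y_0$ has the same order as $x_0$. The element $x-dy_0$ satisfies the same hypothesis and contains only monomials of higher order. We repeat the procedure, which stops after finitely many steps.
\end{proof}

\begin{theorem}\label{thm:densities}
For every $j\ge1$ there is an element $h_j\in\cV$ of index $j$ and degree $0$ such that
$$
h_j-u_{j-r}\in\cJ,\qquad dh_j\in\p\cC.
$$
These properties determine $h_j$ up to a total derivative. The same holds over $\kk/(\eta)$ and over $\kk/(\kappa)$.
\end{theorem}

\begin{proof}
The element $d\gamma_j\in\cJ$ is closed and has degree $1$. By Lemma \ref{lem:exact} it equals $dy_j$ with $y_j\in\cJ$, so $g_j:=\gamma_j-y_j$ is closed. The element $(2-r\eta)\p g_j-du_{j-r}$ also lies in $\cJ$, is closed and has degree $1$. Hence it equals $dx_j$ with $x_j\in\cJ$. Then $h_j:=u_{j-r}+x_j$ satisfies
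\begin{equation}\label{eq:descent}
dh_j=(2-r\eta)\,\p g_j,\qquad dg_j=0.
\end{equation}

Let $h\in\cJ$ be the difference of two solutions. Then $dh=\p g$, where $g$ has index $j$, degree $0$ and ghost number $1$. The monomial $\gamma_j$ does not occur in $g$, because $dh\in\cJ$. So $g\in\cJ$. We have $\p\,dg=0$, and $\p$ is injective in positive ghost number, so $dg=0$. By Lemma \ref{lem:exact}(ii) we get $g=df$ with $f\in\cJ$. Now $h-\p f$ is closed, and it vanishes by Lemma \ref{lem:exact}(ii) again.
\end{proof}

The proof is effective: $g_j$ and $h_j$ are obtained by finitely many applications of $d$ and $\nu^{-1}K$. We call the $\oint h_j$ the Hamiltonians of the \emph{quantum energy-dependent KdV hierarchy}.

\subsection{Commutativity and classical limits}

\begin{theorem}\label{thm:commute}
For all $i,j\ge1$ we have $\left[\oint h_i,\oint h_j\right]=0$.
\end{theorem}

\begin{proof}
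Put $x=(h_i)_{(0)}h_j$ and $g=(2-r\eta)(h_i)_{(0)}g_j$. Both have degree $-1$. Since $(\p g_i)_{(0)}=0$, equation \eqref{eq:descent} gives $dx=\p g$ and $dg=0$. By Lemma \ref{lem:exact}(i) we have $g=df$ with $f\in\cV$. Then $x-\p f$ is closed, of odd degree and of ghost number $0$. So $x=\p f$.
\end{proof}

\begin{theorem}\label{thm:limits}
At $\eta=0$ we have $\oint h_j=\oint\rho_j$. At $\kappa=0$ we have
\begin{equation}\label{eq:chain}
\oint h_j=\oint\frac1{\theta_j}\Coef_{t^j}\Big(1+\sum_{i\ge1}u_{i-r}t^i\Big)^{\theta_j},\qquad\theta_j:=\frac{1-j\eta}{2-r\eta}.
\end{equation}
\end{theorem}

\begin{proof}
In both cases the proposed density has index $j$ and degree $0$, and it equals $u_{j-r}$ modulo $\cJ$. Note that the density in \eqref{eq:chain} is polynomial in $\theta_j$. By the uniqueness in Theorem \ref{thm:densities}, we only have to show that $d$ maps it to a total derivative.

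At $\eta=0$ we have $b_n=-1$. With $\xi=\sum_j\gamma_j\lambda^{-j}$, formula \eqref{eq:du} becomes
$$
dU=\xi\,\p U+2(\p\xi)U-\kappa\,\p^3\xi.
$$
The $\rho_j$ freely generate the same differential algebra as the $u_n$, so we can define a derivation $d'$ on it by $d'P=\p(\xi P)$. For $\phi=P^{-1/2}$ and $S=\phi^{-1}\p^2\phi$ we find
$$
d'(P^2)=\xi\,\p(P^2)+2(\p\xi)P^2,\qquad d'\phi=\xi\,\p\phi-\tfrac12(\p\xi)\phi,\qquad d'S=\xi\,\p S+2(\p\xi)S-\tfrac12\p^3\xi.
$$
By \eqref{eq:WKB} we get $d'U=dU$. Thus $dP=\p(\xi P)$, as required.

At $\kappa=0$ we have $d\cL=\Gamma_y\cL_x-\Gamma_x\cL_y$. Therefore
$$
d(\cL^\theta)=\p_x(\Gamma_y\cL^\theta)-\p_y(\Gamma_x\cL^\theta),
$$
and $d$ maps the coefficient of $y^{-1}$ in $\cL^\theta$ to a total derivative. Since $\cL=y^{r\eta-2}\big(1+\sum_iu_{i-r}y^{-i\eta}\big)$, for $\theta=\theta_j$ this coefficient is $\theta_j$ times the density in \eqref{eq:chain}.
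\end{proof}

\begin{theorem}\label{thm:finite}
Let $r\ge1$ and $k\ge0$. The images of the $\oint h_j$ in $\cV_{r,k}$ commute, and at $\eta=0$ they are the Hamiltonians of the hierarchy \eqref{eq:BKM} with $N=r+k$ and $m=\lambda^k$. They can be specialized to any complex numbers $\kappa$ and $\eta\ne2/r$. They are linearly independent if $\eta=0$ or $\eta\notin\mathbb Q$.
\end{theorem}

\begin{proof}
Only the last statement needs a proof. The grading $\frac2r\ind+\deg$ survives the specialization, because it vanishes on $\kappa$. In this grading $h_j$ has weight $2j/r$, so it is enough to show that $\oint h_j\ne0$. Every generator has weight at least $2/r$. Hence a total derivative of weight $2j/r$ contains only monomials with fewer than $j$ generators. On the other hand, by \eqref{eq:chain}, the coefficient of $u_{1-r}^j$ in $h_j$ is
$$
\frac{(\theta_j-1)(\theta_j-2)\cdots(\theta_j-j+1)}{j!}.
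$$
It is nonzero, because $\theta_j$ can be an integer only if $\eta$ is a nonzero rational number.
\end{proof}

\section{Examples}

For $j\le r+1$, the only monomial of index $j$ and degree $0$ which can be divisible by $\kappa$ is the total derivative $\kappa\p^2u_{1-r}$. So these Hamiltonians, including the first nontrivial one $\oint h_{r+1}$, are given by \eqref{eq:chain} for all $\kappa$, with the products read in any order.

\subsection{Quantum KdV and Ito hierarchies}
Let $r=1$. Then $h_1=u_0$ and
\begin{align*}
\oint h_2&=\oint\left(u_1-\frac{1+\eta}{2(2-\eta)}\,u_0^2\right),\\
\oint h_3&=\oint\left(u_2-\frac{1+2\eta}{2-\eta}\,u_0u_1+\frac{(1+2\eta)(3+\eta)}{6(2-\eta)^2}\Big(u_0^3+\kappa\,\frac{(1-\eta)(4-\eta)}4\,(\p u_0)^2\Big)\right).
\end{align*}
The coefficient of $(\p u_0)^2$ is fixed by commutativity in $\cV_{1,0}$, see \eqref{eq:SY} below. For $k=0$ we recover the quantum KdV hierarchy. For $k=1$ we get a quantum Ito hierarchy. Its vertex algebra is generated by a Virasoro field and one primary field $u_1$ of weight $2+\eta$ with $[u_1\,{}_z\,u_1]=0$.

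\subsection{Quantum coupled KdV hierarchies}
Let $k=0$, so that $m=1$ and $N=r$. For $r=2$, the Kaup--Boussinesq case, $u_{-1}$ is a free boson commuting with $u_0$, and $\oint h_3$ is proportional to
$$
\oint\Big(u_{-1}u_0-\frac{3-\eta}{12(1-\eta)}\,u_{-1}^3\Big).
$$
For $r=3$ the field $u_0$ commutes with $u_{-1}$ and $u_{-2}$, and
$$
[u_{-1}\,{}_z\,u_{-1}]=-\hbar(1-\eta)(\p+2z)u_{-2},\qquad[u_{-1}\,{}_z\,u_{-2}]=-\hbar(2-3\eta)z,\qquad[u_{-2}\,{}_z\,u_{-2}]=0.
$$
With $\theta=\frac{1-4\eta}{2-3\eta}$, the first nontrivial Hamiltonian is
$$
\oint h_4=(\theta-1)\oint\Big(u_{-2}u_0+\frac{u_{-1}^2}2+\frac{\theta-2}2\,u_{-2}^2u_{-1}+\frac{(\theta-2)(\theta-3)}{24}\,u_{-2}^4\Big).
$$

\subsection{Quantum hydrodynamic chains}
Now keep all the fields and let $\kappa\to0$ with $\eta$ fixed. For $r=1$ the flow of $\oint h_2$ is
$$
\frac{\p u_n}{\p t}=(1+\eta)\Big(\p u_{n+1}-\frac{u_0\,\p u_n+(2+n\eta)\,u_n\,\p u_0}{2-\eta}\Big),
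$$
which is Kupershmidt's chain up to rescalings. For $r=3$ and $\eta=1$ the function $\cL=y+u_{-2}+u_{-1}y^{-1}+\ldots$ is the Lax function of the dispersionless modified KP hierarchy.

\begin{remark}
At $\eta=1$ the fields $u_n$, $n\ge0$, span the algebra $w_\infty$, and \eqref{eq:c} gives $c=-2$. This is the critical central charge found for $W_\infty$ by zeta-function regularization of the ghost anomaly \cite{Yam91,PRS91}.
\end{remark}

\section{The anomaly for a general polynomial}

\subsection{Anomalous dimensions}
In the universal Virasoro vertex algebra with generator $T$ and central charge $c$, the functional $\oint T^2$ commutes with $\oint(T^3+\beta(\p T)^2)$ for exactly one value of $\beta$ \cite{SY88,KM89}. The corresponding density is
\begin{equation}\label{eq:SY}
J:=T^3-\frac{c+2}{12}\,(\p T)^2.
\end{equation}

Let $V=\bigoplus_wV_w$ be a graded vertex algebra over a field of characteristic zero, freely generated by a finite-dimensional space $V_2$. Suppose that $V_2$ is the direct sum of the line spanned by a Virasoro field $T$, with $L_{-1}=\p$, and an $L_0$-invariant space $E$ of primary vectors. The grading, which we call the weight, need not be given by $L_0$. Put $\Delta:=L_0|_E$, and assume that $\Delta\otimes1+1\otimes\Delta-1$ is invertible on $E\otimes E$.

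\begin{proposition}\label{prop:anomaly}
Let $W\in E$. Suppose that $\oint(T^2+W)$ commutes with $\oint(T^3+\beta(\p T)^2+X)$, where $X\in\bigoplus_{w\le5}V_w$. Then
\begin{equation}\label{eq:anomaly}
(\Delta-1)\big(c\,(\Delta-2)+(3\Delta-10)(\Delta-5)\big)W=0.
\end{equation}
\end{proposition}

\begin{proof}
Order the monomials so that the factors from $E$ stand on the right. For $q=0,1$ let $F_q$ be spanned by the monomials with at most $q$ such factors. Then $F_0$ is the universal Virasoro vertex algebra, and $F_1$ is the direct sum of $F_0$ and the Virasoro module induced from $E$.

We call the part of an element with the largest number of factors its \emph{symbol}, and view it as a commutative differential polynomial. On symbols, $\p$ preserves the number of factors from $E$ and kills only constants. It follows that $F_q\cap\p V=\p F_q$.

The component of weight $9$ of the commutator now gives $T^3+\beta(\p T)^2=J$. The component of weight $7$ gives
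\begin{equation}\label{eq:seven}
(T^2)_{(0)}X_4\equiv J_{(0)}W\pmod{\p V},
\end{equation}
where $X_4$ is the part of $X$ of weight $4$. Modulo $\p V$ and multiples of $T^2$ we can write $X_4=L_{-2}W'+Q$, with $W'\in E$ and $Q$ a symmetric quadratic expression in $E$.

We have $(T^2)_{(0)}=2\sum_{s\ge-1}L_{-3-s}L_s$, and $L_sQ\in F_1$ for $s\ge1$. Therefore $(T^2)_{(0)}Q\equiv2L_{-3}(L_0-1)Q$ modulo $F_1+\p V$. All the other terms of \eqref{eq:seven} lie in $F_1$. Taking symbols, we find that $\p T\cdot(L_0-1)Q$ is a total derivative. Its variational derivative with respect to $T$ then vanishes, so $(L_0-1)Q=0$. By our assumption on $\Delta$ we get $Q=0$.

Thus \eqref{eq:seven} holds in the module induced from $E$, modulo the image of $L_{-1}$. By Lemma \ref{lem:Verma} it is equivalent to
$$
2(\Delta+1)W'=6(\Delta-1)W,\qquad(8\Delta+c-18)W'=(\Delta-1)(3\Delta+c-4)W.
$$
Eliminating $W'$ gives \eqref{eq:anomaly}.
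\end{proof}

For $\Delta=2+\eta$, the second factor of \eqref{eq:anomaly} vanishes exactly when \eqref{eq:c} holds. For $\Delta=2$ it equals $12$, whatever the central charge. This is the anomaly that rules out a tensor product of Virasoro vertex algebras.

\subsection{Conformal quantizations}
Let $m$ be monic of degree $N-1$, and take $\kappa=1$. Choose a monic polynomial $p$ of degree $N$ and put
$$
R:=\C[\lambda]/(p),\qquad\varphi(f):=\Coef_{\lambda^{-1}}\frac{fm}{p},\quad f\in R,
$$
where we expand at infinity. Note that $\varphi(1)=1$. Let $\cP_{m,p}$ be the Poisson vertex algebra generated by fields $v(f)$ of weight $2$, linear in $f\in R$, with
$$
\{v(f)\,{}_z\,v(g)\}=(\p+2z)\,v(fg)-\varphi(fg)\,z^3.
$$
Define $\sigma$ by $\sigma/p=1+\sum_{i\ge0}v(\lambda^i)\lambda^{-i-1}$, and define the $\rho_j$ by \eqref{eq:WKB} with $U=\sigma/m$. With $v:=v(1)$ and $a:=\varphi(\lambda)$ we find, up to constants,
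$$
\oint\rho_2=\oint\Big(-\frac{v^2}4+v(\lambda-a)+\frac a2\,v\Big),\qquad\oint\rho_3=\oint\Big(\frac{v^3+(\p v)^2}8+\text{terms of weight}\le4\Big).
$$
A direct substitution shows that $\oint\rho_2$ generates \eqref{eq:BKM}, up to a multiple of the translation. These brackets belong to the pencil of \cite{AF87,AF89}, and for $N=1$ they give the Virasoro bracket of KdV.

\begin{definition}\label{def:conformal}
A \emph{conformal quantization} of \eqref{eq:BKM} with respect to $p$ is a graded vertex algebra $V=\bigoplus_wV_w$ over $\C[[\hbar]]$, with each $V_w$ free of finite rank, such that:
\begin{enumerate}
\item[1.] $V/\hbar V$, with the bracket $\hbar^{-1}[\cdot\,{}_z\,\cdot]$, is the graded Poisson vertex algebra $\cP_{m,p}$.
\item[2.] The field $v$ has a lift $\widehat v\in V_2$ such that $T=\widehat v/\hbar$ is a Virasoro field with $L_{-1}=\p$.
\item[3.] The functionals $\oint\rho_2$ and $\oint\rho_3$ have commuting lifts, with densities of weight at most $4$ and $6$ respectively. As in the classical case, the parts of highest weight involve only $\widehat v$.
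\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:converse}
Let $\deg m=N-1$. The system \eqref{eq:BKM} has a conformal quantization with respect to $p$ if and only if $m=(\lambda-a)^{N-1}$ and $p=(\lambda-a)^N$ for some $a\in\C$. In this case there is one in which all the $\oint\rho_j$ have commuting lifts.
\end{theorem}

\begin{proof}
A shift of $\lambda$ replaces the $\rho_j$ by triangular linear combinations, up to constants. So for the existence we can assume that $a=0$. Then we take $\cV_{1,N-1}$ with $\kappa=1$ and $\eta=\hbar$, give all the $u_n$ weight $2$, and apply Theorem \ref{thm:finite}.

Conversely, let $V$ be a conformal quantization. By Nakayama's lemma it is freely generated by $V_2$. The central charge of $T$ is $c=-12/\hbar+O(1)$. The operators $L_s$ preserve $V$, and $L_0\equiv2$ on $V_2/\hbar V_2=R$. Let $D\colon R\to R$ be the map induced by $(L_0-2)/\hbar$.

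The commutator formula gives $[L_0,x_{(1)}]=(L_0x)_{(1)}-2x_{(1)}$. So $L_0-2$ is a derivation of the product $x_{(1)}y/(2\hbar)$ on $V_2$. This product reduces to that of $R$, hence $D$ is a derivation of $R$.

The map $L_2\colon V_2\to V_0=\C[[\hbar]]$ reduces to $-6\varphi$. Hence $V_2=\C[[\hbar]]\widehat v\oplus E$, where $E:=\ker L_2|_{V_2}$ reduces to $\ker\varphi$. The space $E$ is $L_0$-invariant, and it consists of primary vectors because $V_1=0$. Since $L_0-2$ kills $\widehat v$, its image lies in $E$. Therefore $\varphi\circ D=0$.

The part of weight $2$ of the lift of $\rho_2$ is a multiple of $\widehat v$ plus an element $W\in E$ which reduces to $v(\lambda-a)$. The functional $\oint\widehat v$ is central. So Proposition \ref{prop:anomaly} applies over $\C((\hbar))$, and $W$ satisfies \eqref{eq:anomaly}. Reducing this equation modulo $\hbar$ we get $(12-12D)(\lambda-a)=0$.

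It follows that $D(\lambda-a)^i=i(\lambda-a)^i$ for all $i$. As $R$ is finite-dimensional, $\lambda-a$ is nilpotent, so $p=(\lambda-a)^N$. From $\varphi\circ D=0$ we get $\varphi((\lambda-a)^i)=0$ for $i\ge1$. This means that $m/p=1/(\lambda-a)$. The theorem is proved.
\end{proof}

\appendix

\section{Double contractions and sums of powers}\label{app:sums}

In this section we work in the algebra $\cC_+$ from Step 2 of the proof of Lemma \ref{lem:main}, with $\hbar=1$ and $\kappa=1/\eta$.

\begin{lemma}\label{lem:primary}
For every $n\ge1$, the element
$$
du_n=\sum_{j=1}^n\big(a_{-j}\,\gamma_j\,\p u_{n-j}+(a_{-j}+a_n)\,\p\gamma_j\,u_{n-j}\big)+\frac{b_n}\eta\,\p^3\gamma_n
$$
is primary of weight $2+n\eta$.
\end{lemma}

\begin{proof}
We have to show that $\Omega:=[u_0\,{}_z\,du_n]-(\p+(2+n\eta)z)\,du_n$ vanishes. After the single contractions have cancelled, three contributions remain. Each is a polynomial in $z$ and $\p$ applied to $\gamma_n$.

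The first comes from the double contractions. Fix $j$ and write $a=a_{-j}$. We have
$$
[u_0\,{}_z\,\gamma_j]=(\p-az)\gamma_j,\qquad[\gamma_j\,{}_w\,u_{n-j}]=-\big(a_{-n}w+(1+a)\p\big)\gamma_n.
$$
By \eqref{eq:Wick} and sesquilinearity, the $j$-th summand contributes
$$
\int_0^z(w+az)\big(a(z+\p)+a_n(z-w)\big)\big(a_{-n}w+(1+a)\p\big)\,dw.
$$
This polynomial is divisible by $z^2$. Its coefficients of $z^2\p^2$ and of $z^4$ are
$$
\frac{a(1+a)(1+2a)}2\qquad\text{and}\qquad a_{-n}\left(\frac{a(2+3a)}6+\frac{a_n(1+2a)}{12}\right).
$$
The second contribution comes from the central term, for $j=n$. It equals $\frac c{12}(a_{-n}z^4+2z^3\p)$. The third comes from the last term of $du_n$. It equals
$$
\frac{b_n}\eta\Big((z+\p)^3(\p-a_{-n}z)-(\p+(2+n\eta)z)\p^3\Big)=\frac{b_n}\eta\Big(3n\eta\,z^2\p^2+(1-3a_{-n})z^3\p-a_{-n}z^4\Big).
$$
Thus $\Omega=(e_2z^2\p^2+e_3z^3\p+e_4z^4)\gamma_n$, and $e_2=0$ by the definition \eqref{eq:b} of $b_n$.

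For $e_4$ we substitute $a_{-j}=1-j\eta$ and sum the powers of $j$:
\begin{gather*}
\frac{b_n}\eta=-\frac1\eta+\frac{13(n+1)}{12}-\frac{(n+1)(2n+1)}4\,\eta+\frac{n(n+1)^2}{12}\,\eta^2,\\
\sum_{j=1}^n\left(\frac{a_{-j}(2+3a_{-j})}6+\frac{a_n(1+2a_{-j})}{12}\right)=\frac{13n}{12}-\frac{n(2n+3)}4\,\eta+\frac{n(n+1)^2}{12}\,\eta^2.
\end{gather*}
The difference of these two expressions is $-\frac1\eta+\frac{13}{12}-\frac\eta4$. It does not depend on $n$, and by \eqref{eq:c} it equals $\frac c{12}$. Hence $e_4=0$.

We have shown that $L_1du_n=L_3du_n=0$ and $L_2du_n=6e_3\,\p\gamma_n$. Since $[L_2,L_1]=L_3$, we get
$$
0=L_1L_2\,du_n=-12\,a_{-n}\,e_3\,\gamma_n.
$$
So the Laurent polynomial $e_3$ vanishes too.
\end{proof}

\section{Zero modes on a Verma module}

Let $M$ be the Virasoro module of central charge $c$ induced from a space $E$ of primary vectors, on which $L_0$ acts by an operator $\Delta$. Put $\sA:=L_{-3}L_{-2}$ and $\sB:=L_{-5}$. By the Poincar\'e--Birkhoff--Witt theorem, the level $5$ part of $M/L_{-1}M$ is $\sA E\oplus\sB E$. We write $\equiv$ for equality modulo $L_{-1}M$. The action of the quantum KdV Hamiltonians on Verma modules is also studied in \cite{BJMS10}.

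\begin{lemma}\label{lem:Verma}
For $W\in E$ we have
\begin{align*}
(T^2)_{(0)}L_{-2}W&\equiv\sA(2\Delta+2)W+\sB(8\Delta+c-18)W,\\
J_{(0)}W&\equiv6\sA(\Delta-1)W+\sB(\Delta-1)(3\Delta+c-4)W.
\end{align*}
\end{lemma}

\begin{proof}
We use the rule $YL_{-1}x\equiv-[L_{-1},Y]x$, where $[L_{-1},L_{-s}]=(s-1)L_{-s-1}$. The modes of $T^2$ are
$$
\Lambda_q=\sum_{s\le-2}L_sL_{q-s}+\sum_{s\ge-1}L_{q-s}L_s,
$$
and $(T^2)_{(0)}=\Lambda_{-3}=2\sum_{s\ge-1}L_{-3-s}L_s$. Applied to $L_{-2}W$, the terms $s=-1,0,1,2$ of the last sum give
$$
-\sA W,\qquad\sA(\Delta+2)W,\qquad-9\sB W,\qquad\sB\left(4\Delta+\tfrac c2\right)W.
$$
This proves the first formula.

Next, $[L_{-1},\Lambda_{-4}]=\Lambda_{-5}$, and therefore
$$
(T^3)_{(0)}W\equiv\big(L_{-2}\Lambda_{-3}+L_{-3}\Lambda_{-2}+L_{-4}\Lambda_{-1}+L_{-5}\Lambda_0\big)W+\Lambda_{-5}(\Delta-1)W.
$$
The individual terms are
\begin{align*}
L_{-2}\Lambda_{-3}W&=2L_{-2}(L_{-2}L_{-1}+L_{-3}\Delta)W\equiv\sA(2\Delta-4)W+\sB(2\Delta-2)W,\\
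L_{-3}\Lambda_{-2}W&=L_{-3}(2L_{-2}\Delta+L_{-1}^2)W\equiv2\sA\Delta W+6\sB W,\\
L_{-4}\Lambda_{-1}W&=L_{-4}L_{-1}(2\Delta+1)W\equiv-3\sB(2\Delta+1)W,\\
L_{-5}\Lambda_0W&=\sB(\Delta^2+2\Delta)W,\\
\Lambda_{-5}W&=(L_{-2}L_{-3}+L_{-3}L_{-2}+2L_{-4}L_{-1}+2L_{-5}\Delta)W\equiv2\sA W+\sB(2\Delta-5)W.
\end{align*}
Adding them we get $(T^3)_{(0)}W\equiv6\sA(\Delta-1)W+\sB(\Delta-1)(3\Delta-6)W$. Finally,
$$
\big((\p T)^2\big)_{(0)}W=-4L_{-4}L_{-1}W-12L_{-5}\Delta W\equiv-12\sB(\Delta-1)W.
$$
Together with \eqref{eq:SY} this gives the second formula.
\end{proof}

\end{document}
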